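# The flattest column of the Hadamard transform: Entropies, Multifractals and the Thue–Morse sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, among all columns of the Hadamard transform, the Thue–Morse column has the most delocalized Fourier transform. This holds at every size $2^K$, for every boundary phase, and for the Rényi entropy of every positive order. We identify all maximizers at each finite order, and show that the entropy lost by any other column is comparable to the number of zeros in its binary label. The Thue–Morse spectrum therefore has the largest generalized dimension of every positive order in this family. We also obtain sharp $L^p$ bounds for the products $\prod_j(1\pm z^{2^j})$ and the optimal exponent in Bourgain's $\ell^1$ bound for Walsh functions.

**Keywords.** Fourier transform. Hadamard transform. Rényi entropy. Multifractals. Thue–Morse sequence.

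## I. Introduction

The Fourier and Hadamard transforms give two natural bases for signals of length $N=2^K$. A vector of one basis may be sharply peaked in the other, or spread over many scales. We ask which Hadamard vector is spread the most.

Write $n=\sum_{j<K}a_j2^j$ and $l=\sum_{j<K}l_j2^j$ in binary. The two transforms are
$$
(G_N)_{kl}=\frac{e^{-2\pi i(k+\alpha)(l+\alpha)/N}}{\sqrt N},\qquad (H_N)_{ln}=\frac{(-1)^{\sum_j a_jl_j}}{\sqrt N},
$$
where $0\le\alpha\le1/2$. The last column of $H_N$, with all $a_j=1$, is the Thue–Morse sequence.

Meenakshisundaram and Lakshminarayan [1] studied the power spectra $f_n(k)=|(G_NH_N)_{kn}|^2$ in connection with the quantum baker's map. They observed numerically that the last column has the largest participation ratio, and that the entropy behaves similarly. They suggested that the correlation dimension $D_2$ grows with the number of ones in the label and is maximal for Thue–Morse.

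The Thue–Morse spectrum itself is well understood. Its correlation dimension is known exactly [2], and its multifractal analysis has been carried out [3], also with a constant phase shift in the factors [4]. Less is known about comparisons between columns.

- Borwein, Choi and Ferguson [5] showed that the Thue–Morse polynomial minimizes the $L^4$ norm in a family of cyclotomic polynomials that includes the columns of $H_N$. This is the closest earlier result. It corresponds to the order $q=2$ below, averaged over $\alpha$.
- Bourgain [6, Lemma 3 and its proof] bounded $\sum_k\sqrt{f_n(k)}$ at $\alpha=0$ by $O(N^{0.4429})$, uniformly in $n$. For the Thue–Morse column the exponent is $0.403\ldots$ [7, 8].

We prove the extremal property for every order $q>0$ and every $\alpha$. Transfer operators are a standard tool for such products [3, 7], and our replacement of one digit at a time is the usual argument of dynamic programming. The new ingredient is a comparison between mirror angles, proved in Section IV. All decimals in the proofs are bounds on explicit values of elementary functions.

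## II. The moments of the matrix elements of $G_NH_N$

Summing over the digits of $l$ gives, as in [1],
$$
f_n(k)=\prod_{j=0}^{K-1}\cos^2\Big[\frac{\pi 2^j(k+\alpha)}N+\frac{\pi a_j}2\Big],\qquad \sum_kf_n(k)=1 .
$$
For $q>0$ define the moments and the Rényi entropies
$$
Z_n=\sum_kf_n(k)^q,\qquad S_q(n)=\frac{\log Z_n}{1-q}.
$$
The limits $q\to1$ and $q\to\infty$ give the Shannon entropy $S_1$ and $S_\infty=-\log\max_k f_n(k)$. The participation ratio is $e^{S_2}$.

Throughout we put $p=2q$ and $\sigma=\operatorname{sgn}(q-1)$. Functions on $[0,\pi/2]$ are extended to be even and $\pi$-periodic. For $\theta\in[0,\pi/2]$ let
$$
u=\theta/2,\qquad v=\pi/2-u ,
$$
and define two positive operators
$$
(L_1h)(\theta)=\sin^pu\;h(u)+\cos^pu\;h(v),\qquad (L_0h)(\theta)=\cos^pu\;h(u)+\sin^pu\;h(v).
$$
The angles $\pi(k+\alpha)/N$ are the $K$-fold preimages of $\pi\alpha$ under doubling modulo $\pi$. Hence
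$$
Z_n=(L_{a_{K-1}}\cdots L_{a_0}1)(\pi\alpha).\tag{1}
$$

The Thue–Morse moments are given by the positive continuous functions $h_m=L_1^m1$. They satisfy
$$
h_{m+1}(0)=h_m(\pi/2),\qquad h_{m+1}(\pi/2)=2^{1-q}h_m(\pi/4),\qquad \max h_{m+1}\le2\max h_m.\tag{2}
$$
The effect of changing one digit is
$$
(L_0h-L_1h)(\theta)=(\cos^pu-\sin^pu)\,[h(u)-h(v)].\tag{3}
$$
So we need to compare $h_m$ at angles that are mirror images about $\pi/4$.

**Lemma.** *Let $0<q<\infty$, $q\ne1$. There are a constant $B$ and a continuous function $\omega\geq0$ on $[0,\pi/4]$, positive on $[0,\pi/4)$, such that for all $m\ge1$*
$$
\max h_m\le e^{B|q-1|}\min h_m,\tag{4}
$$
$$
\sigma\,[h_m(\phi)-h_m(\pi/2-\phi)]\ge|q-1|\,\omega(\phi)\max h_m\qquad(0\le\phi\le\pi/4).\tag{5}
$$
*Both depend only on $q$. A single choice works for all $q\in[1/2,3/2]\setminus\{1\}$.*

## III. The participation ratio and the other entropies

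Let $z(n)$ be the number of zeros among $a_0,\dots,a_{K-1}$.

**Theorem.** *For all $K\ge2$, all $\alpha\in[0,1/2]$, all $n$ and all $0<q\le\infty$,*
$$
S_q(n)\le S_q(N-1).
$$
*For $q<\infty$ the following also hold.*

*(i) Equality holds exactly when all digits are 1, except that $a_0$ is free, $a_{K-1}$ is free if $\alpha=1/2$, and $a_{K-2}$ is free if $\alpha=0$.*

*(ii) There are constants $c_q,C_q>0$, depending only on $q$, such that*
$$
c_q\,(z(n)-3)\le S_q(N-1)-S_q(n)\le C_q\,z(n).
$$

*Proof.* First let $q\ne1,\infty$. By (3) and (5), for $m\geq1$,
$$
\sigma(L_0h_m-h_{m+1})\ge|q-1|\,\omega_1\max h_m,\qquad \omega_1(\theta)=(\cos^pu-\sin^pu)\,\omega(u).\tag{6}
$$
Here $\omega_1>0$ on $[0,\pi/2)$. Also $L_0h_0=h_1$. Telescoping (1) gives
$$
Z_n-Z_{N-1}=\sum_{j:\,a_j=0}\big[L_{a_{K-1}}\cdots L_{a_{j+1}}(L_0h_j-h_{j+1})\big](\pi\alpha).\tag{7}
$$
Every term has sign $\sigma$ or vanishes. This proves the inequality.

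For (i), the digit $a_0$ is immaterial because $L_01=L_11$. For $\theta>0$, the branch $\theta\to\theta/2\to\theta/4\to\cdots$ has positive weight under both operators. So if $\alpha>0$, every term of (7) with $j\ge1$ is nonzero, except the term $j=K-1$ when $\alpha=1/2$. That digit is immaterial, because $L_0$ and $L_1$ agree at $\pi/2$.

If $\alpha=0$, then $a_{K-1}=0$ gives a nonzero term. If instead $a_{K-1}=1$, the identity $(L_1h)(0)=h(\pi/2)$ reduces the question to $\alpha=1/2$ with $K-1$ digits.

For the upper bound in (ii), both $L_0h_m$ and $L_1h_m$ lie between $h_1\min h_m$ and $h_1\max h_m$. By (4), each zero digit costs at most $B$ in entropy.

For the lower bound, let $L',L''\in\{L_0,L_1\}$ and $m\ge1$. Then
$$
L''L'L_0h_m-h_{m+3}=L''L'(L_0h_m-h_{m+1})+L''(L'h_{m+1}-h_{m+2})+(L''h_{m+2}-h_{m+3}).
$$
All three terms have sign $\sigma$ or vanish. The function $L''L'\omega_1$ is positive on $(0,\pi/2]$, and also at $0$ if $L''=L_1$. If $L''=L_0$, then (6) applies to the third term, and $\omega_1(0)>0$. By compactness and (2),
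$$
\sigma(L''L'L_0h_m-h_{m+3})\ge c\,|q-1|\,h_{m+3}
$$
with $c>0$ independent of $m$.

Thus each block of three digits that begins with a zero at a position $j\ge1$ costs a fixed amount of entropy. There are at least $(z(n)-3)/3$ disjoint blocks of this kind. Positivity of the operators gives the lower bound.

For $q\in[1/2,3/2]$, the constants in (ii) and the strict gaps in (i) are uniform in $q$, by the last sentence of the Lemma. Letting $q\to1$ proves all the claims for $S_1$. Letting $q\to\infty$ proves the inequality for $S_\infty$. ∎

We now pass to dimensions, with $0<q<\infty$. The quantity $\max_\alpha S_q(N-1)$ is subadditive in $K$ by (1). By (4), the entropy $S_q(N-1)$ varies by at most $B$ with $\alpha$. So the Thue–Morse dimension $D_q^{\rm TM}=\lim S_q(N-1)/\log N$ exists and does not depend on $\alpha$. Dividing (ii) by $\log N$ gives the following.

**Corollary 1.** *Let the labels $n$ have asymptotic density $\delta$ of zeros, as happens when a fixed string is repeated. Every limit point $D_q$ of $S_q(n)/\log N$ satisfies*
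$$
\frac{c_q\,\delta}{\log2}\le D_q^{\rm TM}-D_q\le\frac{C_q\,\delta}{\log2}.
$$
*In particular, every repeated string that contains a zero has strictly smaller dimensions than Thue–Morse.*

At $q=2$ there is also monotonicity in each digit. With $w=\cos^2\theta$,
$$
4L_1(X+Yw)=(2X+Y)+(2X-Y)w,\qquad 4L_0(X+Yw)=(2X+Y)+(2X+3Y)w.
$$
Both maps preserve the cone $0\le Y\le2X$, and on it $(L_0-L_1)(X+Yw)=Yw\geq0$. Hence turning any 0 into a 1 never lowers the participation ratio. The leading eigenvalues give $D_2^{\rm TM}=3-\log_2(1+\sqrt{17})$, as in [2]. For the string $(01)$ they give $D_2=\frac12\log_2\frac{32}{5+\sqrt{89}}=0.574\ldots$, in agreement with the estimate in [1].

This digitwise monotonicity fails for large $q$. Near $\phi=\pi/4$, the function $(L_1L_0^31)^{1/p}$ tends as $q\to\infty$ to
$$
F(\phi)=\cos(\phi/2)\prod_{i=1}^3\cos\big(2^{-i}(\pi/2-\phi/2)\big).
$$
Indeed $F(\pi/4)^2>1/2$, so this branch dominates the others. But $(\log F)'(\pi/4)>0.007$. By (3), for $\alpha$ slightly below $1/2$ and $q$ large, the label $01000$ has more entropy than $11000$.

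## IV. The comparison of mirror angles

We prove the Lemma by induction on $m$. Each of three ranges of $q$ has its own property that $L_1$ preserves.

### A. The range $0<q<1/2$

Here $p<1$, and we first show that
$$
(1+p)(T/2)^p\le T^{2-p}+1-p\qquad(T>0).\tag{8}
$$
The weighted arithmetic–geometric mean inequality, with weight $\kappa=p/(2-p)$, bounds the right side below by $T^p(1-p/2)(2/p)^\kappa$. Since $2^{-p}\le1-p/2$, it suffices to prove $(2/p)^\kappa\ge1+p$. Put $t=1-p$. Convexity of $p^{-1}\log(1+p)$ on $[0,1]$ gives
$$
(2-p)\frac{\log(1+p)}p\le(1+t)\big(\log 2+t(1-\log2)\big)\le\log2+t+\frac{t^2}2\le\log\frac2p ,
$$
which proves (8).

The induction hypothesis is that $h_m$ is concave and nondecreasing on $[0,\pi/2]$, and that
$$
h_m(\theta)\le\big(1+\sin^p(\theta/2)\big)h_m(0).
$$
It holds for $m=0$. Each $h_m$ is smooth on $(0,\pi)$, and $h_m'(\pi/2)=0$ by symmetry.

Let $h=h_m/h_m(0)$ and $A(\phi)=\sin^p\phi\;h(\phi)$, with $0<\phi<\pi/2$. Concavity gives $h'\le(h-1)/\sin\phi$. Also $2\cos\phi/\sin^2\phi\le1+2\cot^2\phi$. Therefore
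$$
\frac{A''}{p\sin^p\phi}=\frac{h''}p+2h'\cot\phi-\big(1+(1-p)\cot^2\phi\big)h\le-1+\big[(1+p)(h-1)-(1-p)\big]\cot^2\phi.
$$
Now $h-1\le\sin^p(\phi/2)<(\frac12\tan\phi)^p$. By (8) with $T=\tan\phi$,
$$
A''(\phi)\le p(\cos^p\phi-\sin^p\phi)-\eta(\phi),
$$
where
$$
\eta(\phi)=p(1+p)\sin^p\phi\,\cot^2\phi\,\big[(\tfrac12\tan\phi)^p-\sin^p(\phi/2)\big]>0 .
$$
The terms $\cos^p\phi-\sin^p\phi$ cancel between $\phi=u$ and $\phi=v$. Hence
$$
h_{m+1}''(\theta)=\tfrac14h_m(0)\,[A''(u)+A''(v)]\le-\tfrac14h_m(0)\,\eta(\theta/2).\tag{9}
$$
So $h_{m+1}$ is concave and increasing. Moreover $h_{m+1}(\theta)\le(\sin^pu+1)h_m(\pi/2)$, which by (2) completes the induction.

The hypothesis gives $\max h_m\le2\min h_m$, and so (4). Integrating (9) twice, with $h_{m+1}'(\pi/2)=0$, gives (5).

### B. The range $1/2\le q<2$, $q\neq1$

Write
$$
(1-y)^q=1-qy+\sigma\sum_{i\ge2}b_iy^i .
$$
Then $b_i>0$, $b_2=q|q-1|/2$ and $b_{i+1}/b_i=(i-q)/(i+1)$. Bernoulli's inequality bounds this ratio by $(i/(i+1))^{q+1}$. With $x=2^{-q}$ we get
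$$
b_{2j}\le\tfrac12x\,b_j\qquad(j\ge2).\tag{10}
$$

The induction hypothesis is
$$
\frac{h_m(\theta)}{h_m(\pi/2)}=1+\sigma\sum_{k\ge1}d_k\cos^{2k}\theta,
$$
$$
d_k\ge0,\qquad d_k\le b_k/2\ \ (k\ge2),\qquad \Sigma:=\sum_k d_k\le|2^{q-1}-1|.
$$
It holds for $m=0$.

Put $y=\cos\theta$, so that $\cos^2u=(1+y)/2$. Then
$$
h_m(u)=\Lambda\,h_m(\pi/2)\Big(1+\sigma\sum_{i\ge1}\gamma_iy^i\Big),
$$
where
$$
\Lambda=1+\sigma\sum_k2^{-k}d_k,\qquad\gamma_i=\frac1\Lambda\sum_k\binom ki2^{-k}d_k .
$$
The identity $(1-\frac{1+y}2)^q=x(1-y)^q$ and the bound $k2^{-k}\le1/2$ give
$$
0\le\gamma_1\le\frac\Sigma{2\Lambda},\qquad0\le\gamma_i\le\frac x{2\Lambda}\,b_i\quad(i\ge2).\tag{11}
$$
The function $h_{m+1}$ is a multiple of the even part of $(1-y)^qh_m(u)$. All the series converge absolutely for $|y|\le1$, so its coefficients are
$$
d_j'=b_{2j}+\gamma_{2j}-q\gamma_{2j-1}+\sigma\sum_{l=2}^{2j-1}b_l\gamma_{2j-l}.\tag{12}
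$$
By (2), $1+\sigma\sum_j d_j'=2^{q-1}/\Lambda$. Since $\sigma(\Lambda-1)\ge0$, the bound on $\Sigma$ is inherited. It remains to bound each $d_j'$.

**The case $q<1$.** Here $\Lambda\ge(1+2^{q-1})/2$. By (11),
$$
\gamma_1\le\tanh\frac{(1-q)\log2}2\le0.35(1-q),\qquad\gamma_i\le\kappa_0b_i\ \ (i\geq2),\qquad\kappa_0=\frac{2x^2}{2x+1}\le\sqrt2-1.
$$
So $d_1'\ge b_2-q\gamma_1\ge0.15\,q(1-q)$. For $j\geq2$, (10) gives
$$
d_j'\le(1+\kappa_0)b_{2j}\le\sqrt2\cdot2^{-3/2}b_j=b_j/2 .
$$

For the lower bound put $t=2q-1$ and $\kappa=(5-2t)/12$. Since $\kappa_0$ is convex in $q$, checking $q=1/2$ and $q=1$ shows that $\kappa_0\le\kappa$. Let $e_i$ be the coefficient of $y^i$ in $(1-y)^{2q}$. Squaring $1-(1-y)^q$ gives, for $i\geq 4$,
$$
\sum_{l=2}^{i-2}b_lb_{i-l}=2b_i+e_i-2qb_{i-1}.
$$
For these $i$ the ratio $e_i/b_i$ is nonnegative and nonincreasing. It is therefore at most
$$
\frac{e_4}{b_4}=t\Big(2+\frac{2q(1-q)}{(2-q)(3-q)}\Big)\le\frac{9t}4 .
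$$
Also $\kappa q\ge5/24>0.175\ge\gamma_1$ and $b_{i-1}\ge b_i$. So for $i=2j\ge4$,
$$
d_j'\ge b_i-\kappa(2b_i+e_i)+(\kappa q-\gamma_1)b_{i-1}\ge b_i\Big[1-\frac{(5-2t)(6+7t)}{48}-0.175\Big]>0,
$$
because the fraction never exceeds $0.822$.

**The case $q>1$.** Put $\nu=q-1$. Here $\Lambda\ge1$, so $\gamma_1\le(2^\nu-1)/2\le\nu/2$, and $\gamma_i\le xb_i/2$ for $i\geq2$. Thus
$$
d_1'\ge b_2-q\gamma_1\ge\tfrac q2(q-2^{q-1})>0.
$$
For $j\ge2$ we use $b_{2j-1}\le4b_{2j}/(3-q)$ and $2x\le(3-q)/2$. They give $q\gamma_{2j-1}\le qb_{2j}/2$, and so $d_j'\ge0$.

For the upper bound, multiply the inequalities
$$
\frac{i-q}{i+1}\le\frac{i-1}{i+1}\Big(\frac{i-1}i\Big)^\nu\qquad(j\le i\le2j-2)
$$
to get $b_{2j-1}\le\frac23xb_j$. The $b_l$ decrease and sum to $\nu$, so $\sum_{l=2}^{2j-2}b_lb_{2j-l}\le2\nu b_j$. Then (10) and (12) give
$$
\frac{d_j'}{b_j}\le x\Big(\frac12+\frac x4+\frac\nu3+\nu\Big)\le x\Big(\frac58+\frac{4\nu}3\Big)\le x\,2^\nu=\frac12 .
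$$
The last inequality holds because the minimum of $2^\nu-4\nu/3$ is $0.665\ldots$.

This completes the induction. The bound on $\Sigma$ gives (4) with $B=\log2$. For $\phi\le\pi/4$, the left side of (5) is at least $d_1h_m(\pi/2)\cos2\phi$, and $\max h_m\le2h_m(\pi/2)$. The two lower bounds on $d_1'$ now give (5). They also give $d_1'\ge|q-1|/14$ on $[1/2,3/2]$, which is the stated uniformity.

### C. The range $q\ge2$

**Step 1: the logarithmic derivative.** Put $\tau_0=\sqrt2-1<5/12$ and
$$
\rho_m=-\frac{h_m'}{q\,h_m},\qquad\ell(\theta)=\frac16+\max\big(0,\tau_0-\tan(\theta/2)\big).
$$
We claim that on $[0,\pi/2]$
$$
-\ell(\theta)\le\rho_m(\theta)\le\tan(\theta/2)+\tfrac1{12}.\tag{13}
$$
This holds for $m=0$. Assume it for $\rho=\rho_m$. By continuity we may take $\theta>0$. Put $\tau=\tan u$ and $\kappa=\tau^{p-2}h_m(u)/h_m(v)$. Differentiation gives
$$
(1+\kappa\tau^2)\rho_{m+1}(\theta)=\tau(1-\kappa)-\tfrac12\rho(v)+\tfrac12\kappa\tau^2\rho(u).\tag{14}
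$$
Since $\rho(v)\ge-1/6$ and $\rho(u)\le1/2$, the upper bound in (13) follows.

For the lower bound, the mean of $\tan(\phi/2)$ and $\tan(\pi/4-\phi/2)$ is
$$
\frac1{1+\sqrt2\cos(\phi-\pi/4)}\le\frac{\tau_0}{\sin2\phi}.
$$
Hence $\int_u^v\rho\le\frac12\int_u^vd\phi/\sin2\phi=-\frac12\log\tau$. This gives $\kappa\le\tau^{3q/2-2}\le\tau$.

Let $\tau_v=\tan(v/2)=\sqrt{1+\tau^2}-\tau$. Insert (13) in (14) and add $(1+\kappa\tau^2)\ell(\theta)$. The resulting lower bound decreases in $\kappa$, so we may set $\kappa=\tau$. It then suffices to show that
$$
E:=\tau-\tau^2-\frac{\tau_v}2-\frac1{24}+\ell(\theta)+\tau^3\Big(\ell(\theta)-\frac{\ell(u)}2\Big)\ge0.
$$
We use $\ell(u)\le\frac16+\tau_0(1-\tau)$, which follows from $\tan(u/2)\ge\tau_0\tau$.

If $\tau\le\tau_0$, then $\tau_v\le1-\tau+\tau^2/2$ and the last term of $E$ exceeds $-0.009$. Thus
$$
E\ge\tau_0-\tfrac38+\tfrac12\tau-\tfrac54\tau^2-0.009>0.02 .
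$$
If $\tau\ge\tau_0$, convexity gives $\tau_v\le\tau_0+(1-\tau)/2$. Thus
$$
E\ge\Big(\frac5{24}-\frac{\tau_0}2\Big)+(1-\tau)\Big[\tau-\frac14-\frac{1+\tau+\tau^2}{12}-\frac{\tau_0\tau^3}2\Big].
$$
The square bracket is concave, and it exceeds $0.017$ at both $\tau=\tau_0$ and $\tau=1$. This proves (13), and (4) follows by integration.

**Step 2: two iterations at a time.** The function $h_0$ is constant and $h_1$ is strictly decreasing. We assume $h_m(\phi)\ge h_m(\pi/2-\phi)$ for $\phi\le\pi/4$, and prove (5) for $h_{m+2}$.

Put
$$
g(\phi)=\sin2\phi\,\sin\phi,\qquad\chi=g'/g=2\cot\phi-\tan\phi,\qquad U=g\,h_m^{1/p}.
$$
Then $(\log U)'=\chi-\rho_m/2$. For $0<s\le1$ write $\epsilon=\pi s/16$, $\phi_j^\pm=\pi j/16\pm\epsilon$ and $U_j^\pm=U(\phi_j^\pm)$. Expanding $L_1^2$ gives
$$
h_{m+2}\big(\tfrac\pi4(1-s)\big)-h_{m+2}\big(\tfrac\pi4(1+s)\big)=T_3+T_5-T_7-T_1,\tag{15}
$$
where $T_j=(U_j^+)^p-(U_j^-)^p$ for $j=1,3$, and $T_j=(U_j^-)^p-(U_j^+)^p$ for $j=5,7$. We shall show that $T_3$ absorbs $T_7$ and that $T_5$ absorbs $T_1$.

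We need four estimates, the last two only for $s\le1/4$:
$$
\log\frac{U_3^+}{U_3^-}\ge0.8125s,\quad\log\frac{U_5^-}{U_5^+}\ge0.029s,\quad\log\frac{U_7^-}{U_7^+}\le2.26s,\quad\log\frac{U_1^+}{U_1^-}\le4.21s.\tag{16}
$$

- On $(0,\pi/4]$, $\chi$ is convex and $\rho_m\le1/2$. Since $\chi(3\pi/16)>2.325$, the first logarithm is at least $2\epsilon\cdot2.075$.
- From $2g=\cos\phi-\cos3\phi$ we get
$$
g(\phi_5^-)-g(\phi_5^+)=\sin\tfrac{5\pi}{16}\sin\epsilon-\sin\tfrac\pi{16}\sin3\epsilon\ge0.246\sin\epsilon .
$$
Also $g<0.77$, $\sin\epsilon\ge0.993\epsilon$, and $\rho_m\ge-1/6$ on $[\pi/4,\pi/2]$. So the second logarithm is at least $(0.317-1/6)\epsilon$.
- The functions $g(\pi/2-\psi)/\psi$ and $g(\psi)/\psi^2$ decrease, and $-0.6\le\rho_m\le13/12$. For $s\le1/4$ we have $\log\frac{1+s}{1-s}\le2.044s$. So the last two logarithms are at most $(2.044+0.213)s$ and $(4.088+0.118)s$.

The following observation reduces every $p\ge4$ to $p=4$. Suppose that $0<x\le y\le\infty$ and $0<c\le1$, and that $X_-\le e^{-x}X_+$ and $Y_-\ge e^{-y}Y_+$ for nonnegative numbers with $X_+>0$. Then
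$$
\Big(\frac{Y_+}{X_+}\Big)^4\le c\,\frac{1-e^{-4x}}{1-e^{-4y}}\quad\Longrightarrow\quad Y_+^p-Y_-^p\le c\,(1-e^{-px})X_+^p\le c\,(X_+^p-X_-^p).\tag{17}
$$
Indeed $Y_+\le X_+$, and $(1-e^{-px})/(1-e^{-py})$ is nondecreasing in $p$.

*Proof that $T_7\le T_3$.* The induction hypothesis gives $h_m(\phi_3^+)\ge h_m(\phi_5^-)$. By (13), $h_m(\phi_7^-)\le e^{q\pi/48}h_m(\phi_5^-)$. Therefore
$$
(U_7^-/U_3^+)^4\le R(s):=e^{\pi/24}\big(g(\phi_7^-)/g(\phi_3^+)\big)^4 .
$$
The function $-\chi'=2\csc^2\phi+\sec^2\phi$ exceeds $8.8$ on $[3\pi/8,7\pi/16]$ and is below $8.5$ on $[3\pi/16,\pi/4]$. So $\log R$ is concave and lies below its tangents. Direct evaluation gives
$$
R(0)<0.326,\quad(\log R)'(0)<1.81,\qquad R(\tfrac12)<0.608,\quad0.84<(\log R)'(\tfrac12)<0.85.
$$

For $1/4\le s\le1$ use the tangent at $1/2$. It bounds $R$ by a convex function that is below $0.50$ at $s=1/4$ and below $0.94$ at $s=1$. The concave function $1-e^{-3.25s}$ exceeds $0.55$ and $0.96$ at these points. So (17) applies with $c=1$, $x=0.8125s$ and $y=\infty$.

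For $s\le1/4$, the inequalities $1+t/2\le t/(1-e^{-t})\le1+t/2+t^2/12$ give
$$
\frac{1-e^{-3.25s}}{1-e^{-9.04s}}\ge\frac{0.359+1.625s}{1+1.625s+0.881s^2}\ge0.326\,e^{1.81s}\ge R(s).
$$
To check the middle inequality, clear the denominator. This compares a linear function with a convex one, and at the endpoints it reads $0.359>0.326$ and $0.765>0.750$. So (17) applies with $y=2.26s$.

*Proof that $T_1\le0.9\,T_5$.* We have $g(\phi_1^+)\le2(\phi_1^+)^2$ and $g(\phi_5^-)\ge2^{-1/2}$. The interval $[\phi_1^+,\phi_5^-]$ has length at most $\pi/4$, and on it $\rho_m/2<0.309$. Hence
$$
(U_1^+/U_5^-)^4\le0.000374\,(1+s)^8 .
$$
This convex bound is below $0.0023$ for $s\le1/4$, and below $0.096$ at $s=1$.

On $[1/4,1]$ it lies below the concave function $0.9(1-e^{-0.116s})$, whose endpoint values exceed $0.025$ and $0.098$. So (17) applies with $c=0.9$, $x=0.029s$ and $y=\infty$. For $s\le1/4$ take $y=4.21s$. The right side of the condition in (17) is then at least $0.9\,x/y>0.006$, which suffices.

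Thus (15) is at least
$$
0.1\,T_5\ge0.1\,(1-e^{-0.029ps})\,2^{-q}\min h_m .
$$
Together with (2) and (4), this gives (5) with a function $\omega$ independent of $m$. The Lemma is proved. ∎

## V. Connections to polynomials, Walsh functions and quantum chaos

The columns of $\sqrt N H_N$ are the coefficient sequences of the polynomials
$$
Q_n(z)=\prod_{j<K}\big(1+(-1)^{a_j}z^{2^j}\big).
$$
Their norms on the unit circle satisfy $\|Q_n\|_p^p=2N^{p-1}\int_0^{1/2}Z_n\,d\alpha$. Integrating the Theorem extends the $L^4$ result of [5], for this family, to every exponent.

**Corollary 2.** *We have $\|Q_n\|_p\ge\|Q_{N-1}\|_p$ for $2<p\le\infty$, and $\|Q_n\|_p\le\|Q_{N-1}\|_p$ for $0<p<2$. For finite $p\neq2$, equality holds only for $Q_n(z)=Q_{N-1}(\pm z)$.*

At $\alpha=0$, the numbers $\sqrt{f_n(k)}$ are the moduli of the Fourier coefficients of a Walsh function. Fouvry and Mauduit [7] proved that
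$$
\int_0^1\prod_{j<K}|\sin\pi2^jx|\,dx\sim A\lambda^K
$$
for some constants $A,\lambda>0$. Aistleitner, Hofer and Larcher [8] showed that $0.66130<\lambda<0.66135$. At $q=1/2$, the mean of $h_K$ is $2^K$ times this integral, and by (4) every value of $h_K$ is comparable to its mean. The Theorem gives the following.

**Corollary 3.** *Uniformly in $\alpha$,*
$$
\max_n\sum_k\sqrt{f_n(k)}\asymp N^{\beta},\qquad\beta=1+\log_2\lambda\in(0.4033,\,0.4035).
$$

This replaces the exponent $\frac14\log_2(2+\sqrt2)=0.4428\ldots$ of [6] by the optimal one.

The quantum baker's map uses $\alpha=1/2$. The trial states of [1] are built from the columns of $H_N$ and their Fourier transforms, and the latter have intensities $f_n(k)$. By the Theorem, the Thue–Morse component is the most delocalized of these in every Rényi entropy, for every $K$. This is a statement about the trial states, and we make no claim about exact eigenfunctions.

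To sum up, one inequality between mirror angles shows that the Thue–Morse column maximizes every positive-order entropy and dimension in the Fourier transform of the Hadamard transform. At each finite order, the number of zeros in the label measures, up to constants, how far any other column falls short.
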